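\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
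\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{An exact class number formula for $\Zp^{\,2}$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23, 11R29; Secondary 13D40, 57M12}
\keywords{Iwasawa theory, class number, Greenberg's conjecture, Hilbert--Kunz function}

\begin{abstract}
Fix a prime number $p$. We prove that in every $\Zp^{\,2}$-extension of a number field, the $p$-exponent of the class number of the $n$-th layer equals
$\mu p^{2n}+\lambda np^n+\mu_1p^n+\lambda_1n+\nu(n)$ for all large $n$, where $\nu$ is periodic. This removes the error term from the formulas of Cuoco--Monsky and Monsky in rank two. We bound the period in terms of the Iwasawa module, and deduce Greenberg's polynomial conjecture for every $\Zp^{\,2}$-extension whose Iwasawa module has a maximal pseudo-null submodule that is finitely generated over $\Zp$. The underlying theorem holds for all finitely generated $\Zp[\![T_1,T_2]\!]$-modules, with no assumption on ranks. It also gives exact formulas for covers of links, for even $K$-groups, and for certain Tate--Shafarevich groups.
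\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Fix a prime number $p$. When the $p$-primary torsion subgroup of an abelian group $G$ has order $p^e$, we write $e(G)=e$. Iwasawa \cite{Iw} found an exact formula for $e(Cl(k_n))$ in the high layers $k_n$ of a $\Zp$-extension of a number field. For a $\Zp^{\,d}$-extension, Greenberg's conjecture \cite[Section 7]{CM} asks for a polynomial in $p^n$ and $n$. Counterparts of this conjecture were proved for function fields and for graphs, and Tateno--Ueki \cite{TU} proved one for branched covers of links. Those proofs express the order in question as a product of values of power series at roots of unity. No such expression is available for number fields in general, and the best general result has been Monsky's estimate \cite{Mo89}, whose error term is $O(n)$ when $d=2$. In this paper we obtain an exact formula for $d=2$.

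Let $\Gamma\cong\Zp^{\,2}$ and $\Lambda=\Zp[\![\Gamma]\!]\cong\Zp[\![T_1,T_2]\!]$. We call a prime ideal $\p$ of $\Lambda$ \emph{vertical} if it has height two and contains $p$. The normalization of $\Lambda/\p$ is then $\F_{p^{\delta(\p)}}[\![x]\!]$ for an integer $\delta(\p)\geq1$, the number of geometric branches of this plane curve germ.

\begin{mainresult}[Theorem \ref{thm.class}]\label{mr.class}
Let $k_\infty/k$ be a $\Zp^{\,2}$-extension of a number field, let $k_n/k$ be its $(\Z/p^n\Z)^2$-subextension, and let $\cX$ be its unramified Iwasawa module. There are $\mu,\lambda\in\Z_{\geq0}$, $\mu_1,\lambda_1\in\Q$, and a periodic function $\nu:\Z\to\Q$ such that
\[
e(Cl(k_n))=\mu p^{2n}+\lambda np^n+\mu_1p^n+\lambda_1n+\nu(n)
\]
for all large $n$. The period of $\nu$ divides the least common multiple of the numbers $\delta(\p)$, where $\p$ runs through the vertical associated primes of $\cX$.
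\end{mainresult}

Thus only the constant term can keep Greenberg's conjecture from holding in rank two, and it can do so only through a $p$-torsion submodule of $\cX$ supported on a singular curve. This yields the conjecture itself in the following cases. The second condition concerns a single layer.

\begin{mainresult}[Corollary \ref{cor.Greenberg}]
The function $\nu$ is constant, so that Greenberg's conjecture holds for $k_\infty/k$, under either of the following conditions.

{\rm (1)} The maximal pseudo-null submodule of $\cX$ is finitely generated over $\Zp$.

{\rm (2)} Each prime that ramifies in $k_\infty/k$ is totally ramified, and the $p$-rank of $Cl(k_n)$ is less than $2p^n-3$ for at least one $n\geq1$.
\end{mainresult}

Both results come from a theorem on modules. Let $\cI_n\subset\Lambda$ be the ideal generated by the elements $\gamma^{p^n}-1$ with $\gamma\in\Gamma$.

\begin{mainresult}[Theorem \ref{thm.module}]\label{mr.module}
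For every finitely generated $\Lambda$-module $\cM$, the sequence $e(\cM/\cI_n\cM)$ satisfies a formula of the shape in Main Result \ref{mr.class}.
\end{mainresult}

The module need not be torsion, and the $\Zp$-ranks of its quotients may grow. The statement is best possible, since every period occurs (Example \ref{eg.period}). The absence of rank assumptions is needed for class groups, and it also gives the following.

\begin{mainresult}[Theorem \ref{thm.other}]
A formula of the same shape holds for the homology torsion in every $\Zp^{\,2}$-cover of a finite CW complex and in every branched $\Zp^{\,2}$-cover of a link. For odd $p$, it holds along every $\Zp^{\,2}$-extension for the even $K$-groups of the rings of integers, and for the Tate--Shafarevich groups modulo divisible subgroups of ordinary elliptic curves satisfying the usual conditions for exact control.
\end{mainresult}

The proof has three parts. First, we compare $\cM$ with a pseudo-isomorphic module for which the torsion and the syzygies modulo $\cI_n$ can be written down. The difference is an alternating sum of three lengths over a fixed one-dimensional quotient $A$ of $\Lambda$. Secondly, we show that the dependence of these lengths on $n$ passes through a single element $\xi_n\in A$, once $n$ is confined to a residue class. Up to a fixed factor, $\xi_n$ is $p^n$ on the components of characteristic zero and an iterated Frobenius power of a uniformizer on the others. The three lengths thereby become intersection numbers with the moving divisor $y=\xi_n$ in $\operatorname{Spec}A[\![y]\!]$, which can be computed exactly. Thirdly, we transpose a presentation to absorb all the inertia groups into one module.

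Section 2 recalls earlier work. Section 3 contains the one-parameter description and the intersection computation. Section 4 constructs the comparison modules, and Section 5 proves Main Result \ref{mr.module}. The arithmetic and topological formulas are derived in Section 6, and Section 7 gives examples.

\section{Backgrounds}

\subsection{Number theory}
Let $k_\infty/k$ be a $\Zp^{\,d}$-extension of a number field, let $L$ be the maximal unramified abelian pro-$p$ extension of $k_\infty$, and put $\cX=\Gal(L/k_\infty)$. This is a finitely generated torsion module over $\Zp[\![\Gal(k_\infty/k)]\!]$ by \cite{Gr}. For $d=1$, Iwasawa's formula reads $e(Cl(k_n))=\mu p^n+\lambda n+\nu$ for large $n$.

\begin{theorem}[{Cuoco--Monsky \cite[Theorem I]{CM}, Monsky \cite[Theorem 3.13]{Mo89}}]\label{thm.CM}
For $d\geq2$,
\[
e(Cl(k_n))=\mu p^{dn}+\lambda np^{(d-1)n}+\mu_1p^{(d-1)n}+O(np^{(d-2)n}).
\]
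Here $\mu,\lambda$ are determined by the characteristic element of $\cX$, and $\mu_1$ is real. It is rational if $d=2$.
\end{theorem}

The first three coefficients in Main Result \ref{mr.class} are necessarily these. Kleine \cite[Theorem 5.4]{Kl} proved Greenberg's formula for $d=2$ under additional hypotheses. Cuoco--Monsky observed that the module $\Lambda/(p,T_1^5-T_2^5)$ produces a periodic term when $p\equiv\pm2\bmod5$.

For a pseudo-null module killed by $p$, Main Result \ref{mr.module} is Monsky's theorem on Hilbert--Kunz functions in dimension one \cite{Mo83}; see \cite{Mo83b} for his application to $p$-ranks of class groups. That theorem is the model for our Section 3, which treats components of both characteristics together.

\subsection{Function fields, graphs, and links}
Polynomial formulas are due to Wan \cite{Wa} for function fields, and to DuBose--Valli\`eres \cite{DV} and Kleine--M\"uller \cite{KM} for graphs; see also Kataoka \cite{Ka1}. Tateno--Ueki \cite{TU} proved an analogue of Theorem \ref{thm.CM} for covers of 3-manifolds under rank assumptions. They also proved a polynomial formula for links in integral homology spheres, under a non-vanishing assumption on the Alexander polynomial. Their paper was the starting point of this one.

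\section{$p$-adic preparations}

All modules below are finitely generated. We write $\m$ for the maximal ideal of $\Lambda$, and
\[
\Gamma_n=\Gamma^{p^n},\qquad \Lambda_n=\Lambda/\cI_n=\Zp[\Gamma/\Gamma_n],\qquad \cM_n=\cM/\cI_n\cM.
\]
For a finite $p$-group $V$, put $\ell(V)=\log_p|V|$. A $\Lambda$-module is \emph{pseudo-null} if its support has dimension at most one. By a \emph{Greenberg polynomial} we mean a function
\[
\mu p^{2n}+\lambda np^n+\mu_1p^n+\lambda_1n+\nu
\qquad(\mu,\lambda\in\Z_{\geq0},\ \ \mu_1,\lambda_1,\nu\in\Q).
\]
Given a basis $\gamma_1,\gamma_2$ of $\Gamma$ and an integer $c\geq0$, put
\begin{equation}\label{eq.u}
T_i=\gamma_i-1,\qquad \omega_{i,n}=\gamma_i^{p^n}-1,\qquad
u_{i,n}=\omega_{i,n}/\omega_{i,c}\quad(n\geq c).
\end{equation}
Note that $u_{i,n}\in\m^{n-c}$.

\subsection{Results of Cuoco and Monsky}
A \emph{special prime} of $\Lambda$ is an element $\Phi_{p^j}(\tau)$, where $j\geq0$, $\tau\in\Gamma\setminus\Gamma^p$, and $\Phi_{p^j}$ is the cyclotomic polynomial. Let $W(n)$ be the set of $\overline{\Q}_p$-valued characters of $\Gamma/\Gamma_n$, regarded as ring homomorphisms on $\Lambda$. Normalize the $p$-adic valuation by $v(p)=1$.

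\begin{prop}\label{prop.Monsky}
Suppose that $0\neq f\in\Lambda$ has no special prime factor.

{\rm (1)} \cite[Theorem 3.13]{CM} Only finitely many $\chi\in\bigcup_nW(n)$ satisfy $\chi(f)=0$.

{\rm (2)} \cite[Theorem 5.6]{Mo81}, \cite[Theorem 1.7]{CM} The sum of $v(\chi(f))$ over the $\chi\in W(n)$ with $\chi(f)\neq0$ is a Greenberg polynomial for large $n$.
\end{prop}

\begin{lem}\label{lem.vertical}
If a vertical prime $\p$ contains a special prime, or an element $\gamma-1$ with $1\neq\gamma\in\Gamma$, then $\delta(\p)=1$. Given finitely many vertical primes, there is a basis of $\Gamma$ such that $T_1,T_2$ lie in none of them.
\end{lem}

\begin{proof}
Modulo $p$, each of these elements is a power of $\tau-1$ for some $\tau\in\Gamma\setminus\Gamma^p$. Hence $\p=(p,\tau-1)$ and $\Lambda/\p\cong\F_p[\![x]\!]$. The $\gamma$ with $\gamma-1\in\p$ then form the line $\tau^{\Zp}$. For the second assertion, choose a basis avoiding finitely many lines.
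\end{proof}

\subsection{Specialization along a moving divisor}
In the rest of this section, $A$ is a quotient ring of $\Lambda$ of dimension one. It may have nilpotent elements and a nonzero finite ideal. We identify its primes with primes of $\Lambda$.

\begin{lem}\label{lem.special}
Let $(\xi_n)$ be a sequence in $A$ that tends to zero and avoids the minimal primes. Put $\theta_n=y-\xi_n\in A[\![y]\!]$. Let $g:V\to V'$ be a homomorphism of $A[\![y]\!]$-modules with kernel $K$. Suppose that the induced map $g_n:V/\theta_nV\to V'/\theta_nV'$ has finite kernel for all large $n$. Then $\dim K\leq1$, and there is a constant $C$ such that
\[
\ell(\ker g_n)=\sum_\p l_\p\,\ell\big(A/(\p,\xi_n)\big)+C
\]
for large $n$. Here $\p$ runs through the minimal primes of $A$, and $l_\p$ is the length of the localization $K_{(\p,y)}$.
\end{lem}

\begin{proof}
Suppose that a prime $\fP$ of $A[\![y]\!]$ contains infinitely many $\theta_n$. Since it is closed, it contains $y$, hence some $\xi_n$, and so it is maximal. Therefore, for any $A[\![y]\!]$-module $N$, the element $\theta_n$ eventually avoids all non-maximal associated primes of $N$. The kernel $N[\theta_n]$ of multiplication by $\theta_n$ then lies in the maximal finite submodule of $N$. As $\xi_n$ eventually kills this submodule, $N[\theta_n]$ is finite and independent of large $n$.

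Write $\theta=\theta_n$, and let $I$ and $N$ be the image and cokernel of $g$. The snake lemma gives exact sequences
\begin{gather*}
0\to K[\theta]\to V[\theta]\to I[\theta]\to K/\theta K\to V/\theta V\to I/\theta I\to0,\\
0\to I[\theta]\to V'[\theta]\to N[\theta]\to I/\theta I\to V'/\theta V'.
\end{gather*}
Hence $K/\theta K$ is finite, so that $\dim K\leq1$, and $\ell(\ker g_n)$ differs by a constant from $\ell(K/\theta K)-\ell(K[\theta])$.

The last expression is additive in $K$ and vanishes on finite modules. Using a prime filtration, we reduce to the case where $K=A[\![y]\!]/\fP$ is a one-dimensional domain. If $y\notin\fP$, then $\xi_n\in y^2K$ for large $n$, so $K/\theta_nK=K/yK$ is constant. If $y\in\fP$, then $\fP=(\p,y)$ for a minimal prime $\p$, and $K/\theta_nK=A/(\p,\xi_n)$. This factor occurs $l_\p$ times in the filtration.
\end{proof}

\subsection{One parameter for all components}

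\begin{prop}\label{prop.param}
Let $\delta\geq1$ be a common multiple of $\delta(\p)$ for the vertical primes $\p$ of $A$, and suppose that $T_1,T_2$ lie in none of these primes. Then there are a sequence $(\xi_n)$ as in Lemma \ref{lem.special} and power series $F_{i,r}\in yA[\![y]\!]$, for $i=1,2$ and $r\in\Z/\delta\Z$, such that
\[
u_{i,n}=F_{i,r}(\xi_n)\quad\text{in }A
\]
for all large $n\equiv r\bmod\delta$. They have the following properties at a minimal prime $\p$.

{\rm (1)} If $p\notin\p$, then $\ell(A/(\p,\xi_n))=a_\p n+b_\p$ with $a_\p,b_\p\in\Q$, and the image of $F_{i,r}$ in $A_\p[\![y]\!]$ does not depend on $r$.

{\rm (2)} If $p\in\p$, then $\ell(A/(\p,\xi_n))=a_\p p^n+b_\p$ with $a_\p,b_\p\in\Q$. Let $O$ be the unramified extension of $\Zp$ of degree $\delta(\p)$, with Frobenius $\sigma$. Then $A_\p$ is an $O$-algebra, and there are a unit $\varepsilon\in A_\p$ and series $h_i\in yO[\![y]\!]$, not divisible by $p$, such that
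\[
\omega_{i,c}F_{i,r}(y)=h_i^{\sigma^r}(\varepsilon y)\quad\text{in }A_\p[\![y]\!].
\]
\end{prop}

\begin{proof}
Choose $t\in\m A$ outside the minimal primes. Then $B=A[1/t]$ is Artinian and equals $\prod_\p A_\p$. Give $B$ the ring topology in which the images of the ideals $t^jA$ form a basis of neighborhoods of zero. The kernel of $A\to B$ is finite. We may therefore fix an ideal $\mathfrak a=t^{j_0}A$ that maps injectively to $B$, and regard it as an open subset of both rings.

We shall find units $z_n\in B$ tending to zero and series $G_{i,r}\in yB[\![y]\!]$ such that $u_{i,n}=G_{i,r}(z_n)$ in $B$ for large $n\equiv r$. The series will have positive radius of convergence, in the sense that $G_{i,r}(t^jy)$ has bounded coefficients for some $j$. Granting this, put
\[
F_{i,r}(y)=G_{i,r}(t^Ny),\qquad \xi_n=t^{-N}z_n,
\]
with $N$ so large that all coefficients of the $F_{i,r}$ lie in $\mathfrak a$. For large $n$, both $\xi_n$ and $u_{i,n}$ lie in $\mathfrak a$ as well. Hence the identity $u_{i,n}=F_{i,r}(\xi_n)$ holds in $A$ itself. It remains to construct $z_n$ and $G_{i,r}$, which can be done in each factor $A_\p$ separately.

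\smallskip
\noindent\underline{The case $p\notin\p$.}
Here $A_\p$ is a finite $\Q_p$-algebra with its usual topology, and $S=\omega_{i,c}$ is topologically nilpotent. Put $z_n=p^n$ and $L(S)=S^{-1}\log(1+S)\in\Q_p[\![S]\!]$. For large $n$,
\[
\frac{(1+S)^{p^{n-c}}-1}{S}=\sum_{j\geq1}\frac{S^{j-1}L(S)^j}{p^{cj}\,j!}\,z_n^j.
\]
Indeed, on any fixed closed disc of radius less than one, this is an identity of analytic functions once $n$ is large, because $(1+S)^{p^{n-c}}=\exp(p^{n-c}SL(S))$ there. The right side defines $G_{i,r}$, independently of $r$. Its coefficients grow at most exponentially.

\smallskip
\noindent\underline{The case $p\in\p$.}
Let $\mathfrak n$ be the maximal ideal of $A_\p$, and choose $k$ with $\mathfrak n^{k+1}=0$. The residue field is $(O/p)(\!(x)\!)$. Since $p$ is nilpotent, Hensel's lemma lifts the inclusion of $O/p$ to a homomorphism $O\to A_\p$ with finite image. Lift $x$ to a unit of $A_\p$, again denoted by $x$. A power of $x$ is the sum of an element of the image of $\m$ and a nilpotent element. Thus $x$ is topologically nilpotent, and we obtain a continuous homomorphism $O[\![x]\!]\to A_\p$.

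Choose $f_i\in1+yO[\![y]\!]$ with $\gamma_i\equiv f_i(x)\bmod\mathfrak n$. As $T_i\notin\p$, the series $f_i-1$ is not divisible by $p$. Put $z_n=x^{p^{n-k}}$. The Frobenius map of the residue field gives
\[
\gamma_i^{p^{n-k}}\equiv f_i^{\sigma^{n-k}}(z_n)\mod\mathfrak n.
\]
Because $p\in\mathfrak n$, elements congruent modulo $\mathfrak n$ have $p^k$-th powers congruent modulo $\mathfrak n^{k+1}=0$. Therefore
\[
\omega_{i,n}=h_i^{\sigma^n}(z_n),\qquad\text{where }h_i=\big(f_i^{p^k}-1\big)^{\sigma^{-k}}.
\]
The element $\omega_{i,c}\equiv T_i^{p^c}\bmod p$ is a unit of $A_\p$, and we take $G_{i,r}=\omega_{i,c}^{-1}h_i^{\sigma^r}$. This gives the identity in (2), with $\varepsilon=t^N$.

\smallskip
Finally, $\xi\mapsto\ell(A/(\p,\xi))$ is a constant multiple of the discrete valuation on the fraction field of $A/\p$. The two length formulas follow from the definitions of $z_n$.
\end{proof}

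\section{Lemmas on $\Lambda$-modules}

\subsection{Standard modules}
Let $\cM$ be a $\Lambda$-module with $\Lambda$-torsion submodule $\cT$.

\begin{definition}
A vertical prime $\p$ is \emph{singular} for $\cM$ if $\p$ is associated to $\cT$ or $(\cM/\cT)_\p$ is not free. There are finitely many such primes. Let $\delta(\cM)$ be the least common multiple of their numbers $\delta(\p)$, with $\delta(\cM)=1$ if there are none.
\end{definition}

The ring $\Lambda_\p$ is regular of dimension two. By the Auslander--Buchsbaum formula, $\p$ is nonsingular exactly when $\cM_\p$ is the direct sum of a free module and the cokernel of a square matrix with nonzero determinant.

\begin{definition}
A \emph{standard module} is a finite direct sum of modules of the following types:

(a) a reflexive $\Lambda$-module;

(b) the cokernel of a square matrix over $\Lambda$ whose determinant is nonzero and has no special prime factor;

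(c) $\Lambda/(\pi^k)$, where $\pi$ is a special prime and $k\geq1$.
\end{definition}

The usual structure theorem provides a pseudo-isomorphism to a standard module. To bound the period, we need one that introduces no unwanted vertical primes.

\begin{lem}\label{lem.standard}
There is a homomorphism $\phi:\cM\to\cE$ to a standard module, with pseudo-null kernel and cokernel, such that $\delta(\p)$ divides $\delta(\cM)$ for every vertical prime $\p$ in their supports.
\end{lem}

\begin{proof}
Let $\cT'$ be the image of $\cT$ in the product of its localizations at the non-special primes of height one. It has no embedded primes, and it is killed by some $0\neq f\in\Lambda$ without special factors. Let $\cE'$ be its double dual over $\Lambda/(f)$. If $\cT'\neq0$, this ring is Gorenstein of dimension two, so $\cE'$ has depth two and is of type (b). The map $\cT'\to\cE'$ is an isomorphism away from $\m$, because $\cT'$ is locally zero or maximal Cohen--Macaulay there.

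By the structure theorem for torsion modules, there is a map from $\cT$ to a sum $\cE''$ of modules of type (c) that is an isomorphism at each special prime. The resulting map $\psi:\cT\to\cE'\oplus\cE''$ is an isomorphism at all primes of height one. It is also an isomorphism at every nonsingular vertical prime that contains no special prime.

The obstruction to extending $\psi$ to $\cM$ lies in $\Ext^1_\Lambda(\cM/\cT,\cE'\oplus\cE'')$. This module is supported on $\m$ and the finitely many primes of height two at which $\cM/\cT$ is not free. In each of these primes $\fP$, choose an element $g_\fP$ as follows:
\begin{itemize}
\item if $\fP=\m$, take $T_1$;
\item if $p\notin\fP$, take a distinguished polynomial in $T_1$, which exists since $\Lambda/\fP$ is finite over $\Zp$;
\item if $\fP$ is vertical, take an element with $\fP=(p,g_\fP)$.
\end{itemize}
The ideal $(g_\fP)+p\fP$ lies in no prime of height one. By prime avoidance for cosets, we may add an element of $p\fP$ to $g_\fP$ so that it avoids the height one primes in the support of $\cT$.

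Let $g$ be a sufficiently high power of $\prod_\fP g_\fP$. Then $g\psi$ extends to $\cM$. A vertical prime containing $g$ is either $(p,T_1)$ or singular for $\cM$. Combine the extension with the natural map to the double dual:
\[
\phi:\cM\to\cM^{**}\oplus\cE'\oplus\cE''.
\]
This is an isomorphism at every prime where both $g\psi$ and $\cM/\cT\to\cM^{**}$ are. These include all primes of height at most one and, by Lemma \ref{lem.vertical}, all nonsingular vertical primes with $\delta(\p)>1$.
\end{proof}

\subsection{Transposition}
For a finite abelian group $G$, pair $a,b\in\Zp[G]$ by taking the coefficient of the identity in $ab$. This pairing is perfect. The adjoint of a matrix over $\Zp[G]$ is its transpose. For a subgroup $D$, the adjoint of multiplication by $\sum_{\gamma\in D}\gamma$, viewed as a map $\Zp[G/D]\to\Zp[G]$, is the projection. By the theory of elementary divisors, a map of free $\Zp$-modules and its adjoint have cokernels with isomorphic torsion subgroups.

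\subsection{Torsion and syzygies}
For a $\Lambda$-module $\cM$, let $S_n(\cM)\subset\cM$ be the inverse image of the $\Zp$-torsion of $\cM_n$, and put
\[
Z_n(\cM)=\{(a,b)\in\cM^2\mid\omega_{1,n}a+\omega_{2,n}b=0\}.
\]
By the Koszul resolution, the quotient of $Z_n(\cM)$ by the \emph{trivial pairs} $(\omega_{2,n}x,-\omega_{1,n}x)$ is $\Tor_1^\Lambda(\cM,\Lambda_n)$. If $\cM$ is the cokernel of an injective matrix $R$ with reduction $R_n$ modulo $\cI_n$, this group is also $\ker R_n$. Explicitly, a vector $z$ with $Rz=\omega_{1,n}a+\omega_{2,n}b$ corresponds to the pair $(a,b)$.

We shall describe these submodules by generators that do not depend on $n$. With the notation \eqref{eq.u}, put
\[
\wt\Lambda=\Lambda[\![U_1,U_2]\!],\qquad w_i=\omega_{i,c}U_i,\qquad \wt\cM=\cM\otimes_\Lambda\wt\Lambda.
\]
For $n>c$, \emph{specialization at $n$} means the substitution $U_i\mapsto u_{i,n}$. It sends $w_i$ to $\omega_{i,n}$.

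For $\cE$ of type (a), (b), or (c), let $\wt S(\cE)\subset\wt\cE$ be generated by $w_1\cE$, $w_2\cE$, and the middle column of the following table. Let $\wt Z(\cE)\subset\wt\cE^2$ be generated by the pairs $(w_2x,-w_1x)$ with $x\in\cE$ and the last column.
\begin{equation}\label{eq.table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{type}&\wt S(\cE)&\wt Z(\cE)\\ \hline
\text{(a)}&U_1U_2\,S_c(\cE)&0\\
\text{(b)}&S_c(\cE)&(U_2a,U_1b)\ \text{ for }(a,b)\in Z_c(\cE)\\
\text{(c)}&\pi\cE&\pi^{k-1}\big(a_1(w_1,w_2),\,a_2(w_1,w_2)\big)
\end{array}
\end{equation}
In the last row, $\pi=\Phi_{p^j}(\tau)$, and $a_1,a_2\in\Zp[\![T_1,T_2]\!]$ satisfy $\tau-1=a_1T_1+a_2T_2$. For a standard module, take direct sums.

\begin{prop}\label{prop.table}
Let $\cE$ be a standard module.

{\rm (1)} The sequence $e(\cE_n)$ is a Greenberg polynomial for large $n$.

{\rm (2)} If $c$ is large enough, then for every basis of $\Gamma$ and every $n>c$, specialization at $n$ maps $\wt S(\cE)$ onto $S_n(\cE)$ and $\wt Z(\cE)$ onto $Z_n(\cE)$.
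\end{prop}

\begin{proof}
Put $u=u_{1,n}u_{2,n}$. Its image in $\Lambda_n$ is the sum of the elements of $\Gamma_c/\Gamma_n$. Multiplication by $u$ identifies $\Lambda_c$ with the $\Gamma_c$-invariants of $\Lambda_n$, and $\Lambda_n/u\Lambda_n$ is $\Zp$-free.

\smallskip
\noindent\underline{Type (a).}
The module $\cE$ has depth at least two, so it is the cokernel of an injective matrix $R$. It is locally free away from $\m$. If a $\Lambda$-module $N$ has no $\Zp$-torsion, then $\Tor_1^\Lambda(\cE,N)$ is finite and embeds in a power of $N$, so it vanishes. Taking $N=\Lambda_n$, we see that $Z_n(\cE)$ consists of trivial pairs. Taking $N=\Lambda_n/u\Lambda_n$, we see that $u:\cE_c\to\cE_n$ is injective.

The cokernel of the transpose of $R$ is the finite module $F=\Ext^1_\Lambda(\cE,\Lambda)$. Choose $c$ with $\cI_cF=0$. Transposition gives $e(\cE_n)=\ell(F)$ for $n\geq c$. Hence $u$ maps the torsion of $\cE_c$ onto that of $\cE_n$, and $S_n(\cE)=uS_c(\cE)+\cI_n\cE$.

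\smallskip
\noindent\underline{Type (b).}
Let $\cE=\coker R$, where $R$ has size $m$ and determinant $f$. By Proposition \ref{prop.Monsky} (1), we may assume that $W(c)$ contains all characters of finite order that kill $f$. Then $R$ is injective on $(\cI_c/\cI_n)^m$, and its cokernel $C_n$ there satisfies
\[
\ell(C_n)=\sum_{\chi\in W(n)\setminus W(c)}v(\chi(f)).
\]
We have an exact sequence
\[
0\to\ker R_n\to\ker R_c\to C_n\to\cE_n\to\cE_c\to0.
\]
As $C_n$ is finite, $S_n(\cE)=S_c(\cE)$. The sequence also shows that $\Gamma_c$ acts trivially on $\ker R_n$, so $\ker R_n=u\ker R_c$. Its image in $\ker R_c$ is $p^{2(n-c)}\ker R_c$. Therefore
\[
e(\cE_n)=e(\cE_c)+\ell(C_n)-2(n-c)\rank_{\Zp}\ker R_c,
\]
and Proposition \ref{prop.Monsky} (2) gives (1). If $Rz=\omega_{1,c}a+\omega_{2,c}b$, then
\[
R(uz)=\omega_{1,n}(u_{2,n}a)+\omega_{2,n}(u_{1,n}b),
\]
which gives the generators of $Z_n(\cE)$.

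\smallskip
\noindent\underline{Type (c).}
Take $c\geq j$ and put $\beta=(\tau^{p^n}-1)/\pi$. The ring $\Lambda_n$ is reduced, and it is free of rank $p^n$ over $\Zp[\tau]/(\tau^{p^n}-1)$. Thus $\Lambda_n/(\pi)$ is $\Zp$-free, and both $\pi$ and $\pi^k$ have annihilator $\beta\Lambda_n$. It follows that $\pi\cE_n\cong\Lambda_n/(\pi^{k-1},\beta)$. This module is finite, so it is the torsion of $\cE_n$. Its length is computed by a resultant:
\[
e(\cE_n)=(k-1)p^n\sum_{\Phi_{p^j}(\zeta)=0}\big(n-v(\Phi_{p^j}'(\zeta))\big).
\]
Finally, substituting $\omega_{i,n}$ for $T_i$ in $\tau-1=a_1T_1+a_2T_2$ yields
\[
\pi^k\beta=\pi^{k-1}(\tau^{p^n}-1)=\sum_{i=1,2}\omega_{i,n}\,\pi^{k-1}a_i(\omega_{1,n},\omega_{2,n}).
\]
This gives the generator of $Z_n(\cE)$ modulo trivial pairs.
\end{proof}

\section{The growth formula for $\Lambda$-modules}

\begin{theorem}\label{thm.module}
Let $\cM$ be a finitely generated $\Lambda$-module. There are $\mu,\lambda\in\Z_{\geq0}$, $\mu_1,\lambda_1\in\Q$, and a function $\nu:\Z/\delta(\cM)\Z\to\Q$ such that, for all large $n$,
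\begin{equation}\label{eq.main}
e(\cM_n)=\mu p^{2n}+\lambda np^n+\mu_1p^n+\lambda_1n+\nu(n).
\end{equation}
\end{theorem}

The proof occupies this section.

\subsection{Three correction terms}
Take $\phi:\cM\to\cE$ as in Lemma \ref{lem.standard}. Choose $c$ as in Proposition \ref{prop.table}, and so large that $W(c)$ contains the finitely many characters of finite order in the supports of $\ker\phi$ and $\coker\phi$. Put $J=\Ann(\ker\phi)$. By the Artin--Rees lemma, $J^m\cM\cap\ker\phi=0$ for some $m$. Set
\[
\cP=\cM/(J^m\cM\cap\cI_c\cM),\qquad \cN=\cE\oplus\cP.
\]
The natural map $\cM\to\cN$ is injective, and we obtain an exact sequence
\[
0\to\cM\to\cN\xrightarrow{\ \rho\ }\cQ\to0.
\]
The supports of $\cP$ and $\cQ$ lie in the union of those of $\ker\phi$, $\coker\phi$, and $\Lambda_c$. Hence
\[
A=\Lambda/\big(\cI_c\cap\Ann(\cP\oplus\cQ)\big)
\]
has dimension one, and $\delta(\p)$ divides $\delta:=\delta(\cM)$ for each of its vertical primes. We now choose the basis of $\Gamma$ so that $T_1,T_2$ avoid these primes (Lemma \ref{lem.vertical}).

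Let $n>c$. All characters of finite order in the support of $\cP$ lie in $W(c)$, so $S_n(\cP)=S_c(\cP)$. Let $\wt S(\cP)\subset\wt\cP$ be generated by $S_c(\cP)$, and put $\wt S(\cN)=\wt S(\cE)\oplus\wt S(\cP)$.

The kernel $K_n$ of $\cM_n\to\cN_n$ is finite. To see this, extend scalars to $\overline{\Q}_p$ and decompose by characters. The map to $\cP_n$ is an isomorphism at the characters in $W(c)$, and the map to $\cE_n$ is an isomorphism at the others. Consequently, the torsion of $\cM_n$ is the full inverse image of the torsion of $\cN_n$, and
\begin{equation}\label{eq.three}
e(\cM_n)=e(\cE_n)+e(\cP_n)-\ell\big(\rho S_n(\cN)/\cI_n\cQ\big)+\ell(K_n).
\end{equation}
The long exact sequence of Koszul homology gives
\begin{equation}\label{eq.K}
K_n\cong Z_n(\cQ)/\big(\rho Z_n(\cE)+\rho Z_n(\cP)\big).
\end{equation}

We realize the last three terms of \eqref{eq.three} as lengths of kernels. Write $w\cdot(a,b)=w_1a+w_2b$ and $wV=w_1V+w_2V$. Let $H\subset\wt\cQ^2\oplus\wt\cP$ be generated by the elements $(\rho z,0)$ with $z\in\wt Z(\cE)$ and $(\rho z,-w\cdot z)$ with $z\in\wt\cP^2$. Consider the following maps of $A[\![U_1,U_2]\!]$-modules:
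\begin{align*}
g_1&:\wt\cP/w\wt\cP\to\wt\cP/\wt S(\cP),\\
g_2&:\wt\cQ/w\wt\cQ\to\wt\cQ/\rho\wt S(\cN),\\
g_3&:(\wt\cQ^2\oplus\wt\cP)/H\to\wt\cQ/\rho\big(w\cdot\wt Z(\cE)\big)\ \oplus\ \wt\cP/w\wt\cP.
\end{align*}
The first two are the projections, and $g_3(z,x)=(w\cdot z+\rho x,\ x)$. Let $g_{j,n}$ be their specializations at $n$. By Proposition \ref{prop.table}, the kernel of $g_{1,n}$ is the torsion of $\cP_n$, and that of $g_{2,n}$ is $\rho S_n(\cN)/\cI_n\cQ$.

The submodule $w\cdot\wt Z(\cE)$ specializes to zero, so the target of $g_{3,n}$ is $\cQ\oplus\cP_n$. If $(z,x)$ represents an element of $\ker g_{3,n}$, then $x\in\cI_n\cP$. Using the second kind of generator of $H$, we may assume that $x=0$, and then $z\in Z_n(\cQ)$. Such a pair $(z,0)$ represents zero exactly when $z\in\rho Z_n(\cE)+\rho Z_n(\cP)$. By \eqref{eq.K}, $\ker g_{3,n}\cong K_n$. Thus
\begin{equation}\label{eq.kernels}
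e(\cM_n)=e(\cE_n)+\ell(\ker g_{1,n})-\ell(\ker g_{2,n})+\ell(\ker g_{3,n}).
\end{equation}

\subsection{The formula on a residue class}
Apply Proposition \ref{prop.param} to $A$, and fix $r\in\Z/\delta\Z$. Base change $g_j$ along the homomorphism $A[\![U_1,U_2]\!]\to A[\![y]\!]$ given by $U_i\mapsto F_{i,r}$. For large $n\equiv r$, the reduction of the resulting map modulo $y-\xi_n$ is $g_{j,n}$. Lemma \ref{lem.special} and \eqref{eq.kernels} give
\begin{equation}\label{eq.class}
e(\cM_n)=e(\cE_n)+\sum_\p(l_{1,\p,r}-l_{2,\p,r}+l_{3,\p,r})\,\ell\big(A/(\p,\xi_n)\big)+C_r
\end{equation}
for these $n$, with constants $C_r$. The completion of $A[\![y]\!]_{(\p,y)}$ is $A_\p[\![y]\!]$, and completion is flat. So $l_{j,\p,r}$ is the length of the kernel of the base change of $g_j$ to $A_\p[\![y]\!]$.

By Propositions \ref{prop.table} (1) and \ref{prop.param}, the theorem will follow from \eqref{eq.class} once we show that each $l_{j,\p,r}$ is independent of $r$.

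\subsection{Independence of the residue class}
If $p\notin\p$, or if $\p$ is vertical with $\delta(\p)=1$, the images of the $F_{i,r}$ in $A_\p[\![y]\!]$ do not depend on $r$, and we are done.

Suppose that $\p$ is vertical with $\delta(\p)>1$. After rescaling $y$ by a unit, the base change sends $w_i$ to $h_i^{\sigma^r}\in O[\![y]\!]$. For an $A$-module $V$, let $H_*^{(r)}(V)$ be the Koszul homology of these two series on $V_\p[\![y]\!]$.

The table \eqref{eq.table} simplifies at $\p$. The summands of type (c) vanish, by Lemma \ref{lem.vertical}. The elements $\omega_{i,c}$ are units, so each submodule $S_c(\,\cdot\,)$ becomes the whole module and $U_1U_2\in(w_1,w_2)$. A pair $(U_2a,U_1b)$ in row (b) becomes the trivial pair $(w_2x,-w_1x)$ with $x=a/\omega_{2,c}$. Let $\cQ'\subset\cQ$ be the image of the sum of $\cP$ and the summands of type (b). The kernels of the three base changes are then
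\begin{equation}\label{eq.local}
H_0^{(r)}(\cP),\quad
\ker\big(H_0^{(r)}(\cQ)\to H_0^{(r)}(\cQ/\cQ')\big),\quad
\coker\big(H_1^{(r)}(\cP)\to H_1^{(r)}(\cQ)\big).
\end{equation}
The third is identified in the same way as $\ker g_{3,n}$ above.

Since $p\nmid h_1$, the module $L_r=O[\![y]\!]/(h_1^{\sigma^r})$ is free of finite rank over $O$. Multiplication by $h_1^{\sigma^r}$ is injective on $V_\p[\![y]\!]$, and the natural map from $V_\p\otimes_OL_r$ to its cokernel is an isomorphism. Indeed, $V_\p$ is killed by a power of $p$, so it suffices to check this for modules killed by $p$, on which $h_1^{\sigma^r}$ acts as a power of $y$ times a unit. Hence $H_1^{(r)}(V)$ and $H_0^{(r)}(V)$ are the kernel and cokernel of $1\otimes h_2^{\sigma^r}$ on $V_\p\otimes_OL_r$.

As functors from $A$-modules to $A_\p$-modules, these depend only on the elementary divisors of $h_2^{\sigma^r}$ on $L_r$. Its matrix is obtained from the matrix for $r=0$ by applying $\sigma^r$, which preserves elementary divisors. The lengths of the modules \eqref{eq.local} are therefore independent of $r$. This proves Theorem \ref{thm.module}. \qed

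\section{Iwasawa-type formulas}

\subsection{Norm relations}
Ramification imposes relations that vary with $n$. Cuoco--Monsky \cite[Section 4]{CM} carry them along as additional structure. We remove them with a variant of the transpose of a module, which Jannsen \cite{Ja} used systematically in Iwasawa theory. Galois modules describing class groups are also the subject of Kataoka's recent paper \cite{Ka2}, and we claim no novelty for this reduction.

\begin{prop}\label{prop.norm}
Let $\cY$ be a $\Lambda$-module, let $y_1,\dots,y_s\in\cY$, and let $D_1,\dots,D_s$ be closed subgroups of $\Gamma$. Let $N_{j,n}\in\Lambda_n$ be the sum of the elements of $D_j\Gamma_n/\Gamma_n$, and put
\[
\cY(n)=\cY_n\Big/\sum_j\Lambda_nN_{j,n}y_j.
\]
There is a $\Lambda$-module $\cM$ with $e(\cM_n)=e(\cY(n))$ for all $n$. If every $D_j$ is nontrivial, then $\delta(\cM)$ divides $\delta(\cY)$.
\end{prop}

\begin{proof}
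Write $\cY=\coker(R:\Lambda^a\to\Lambda^b)$, and lift each $y_j$ to a column vector in $\Lambda^b$. Then $\cY(n)$ is the cokernel of
\[
\Lambda_n^a\oplus\bigoplus_j\Zp[\Gamma/D_j\Gamma_n]\to\Lambda_n^b,\qquad
(z,(x_j))\mapsto Rz+\sum_jN_{j,n}x_jy_j.
\]
By Section 4.2, the adjoint of this map is the reduction modulo $\cI_n$ of the fixed map
\[
\Lambda^b\to\Lambda^a\oplus\bigoplus_j\Zp[\![\Gamma/D_j]\!],\qquad
z\mapsto\big(R^{\mathsf T}z,(y_j^{\mathsf T}z)_j\big).
\]
Its cokernel $\cM$ has the first required property.

Suppose that all $D_j$ are nontrivial, and let $\p$ be a vertical prime with $\delta(\p)>1$ that is nonsingular for $\cY$. By Lemma \ref{lem.vertical}, the modules $\Zp[\![\Gamma/D_j]\!]$ vanish at $\p$, so $\cM_\p=(\coker R^{\mathsf T})_\p$. By the uniqueness of minimal presentations over $\Lambda_\p$, the matrix $R$ is equivalent there to the block sum of a square matrix with nonzero determinant and a zero matrix. The same holds for $R^{\mathsf T}$. Thus $\p$ is nonsingular for $\cM$.
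\end{proof}

\subsection{Class numbers}
Let $k_\infty/k$ be a $\Zp^{\,2}$-extension with Galois group $\Gamma$, and let $L$ and $\cX$ be as in Section 2.1. Since $\cX$ is torsion, its singular primes are its vertical associated primes.

\begin{theorem}\label{thm.class}
For all large $n$, the number $e(Cl(k_n))$ is given by a formula of the form \eqref{eq.main}, in which the period of $\nu$ divides $\delta(\cX)$.
\end{theorem}

\begin{proof}
Put $\cG=\Gal(L/k)$ and $\cG_n=\Gal(L/k_n)$. Write $I(G)$ for the augmentation ideal of $\Zp[\![G]\!]$, and let $\cY$ be the module of $\cX$-coinvariants of $I(\cG)$. Taking the homology of $0\to I(\cG)\to\Zp[\![\cG]\!]\to\Zp\to0$ with respect to $\cX$ and $\cG_n$, we obtain the Crowell sequences of $\Lambda$-modules
\[
0\to\cX\to\cY\to I(\Gamma)\to0,\qquad
0\to\cG_n^{\rm ab}\to\cY_n\to I(\Gamma/\Gamma_n)\to0.
\]
In both, the injection is $g\mapsto g-1$. The first sequence shows that $\cY$ is finitely generated and that $\cY_\p\cong\cX_\p\oplus\Lambda_\p$ for every vertical prime. Hence $\delta(\cY)=\delta(\cX)$.

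By class field theory, $Cl(k_n)\otimes\Zp$ is the quotient of $\cG_n^{\rm ab}$ by the inertia groups. Only primes above $p$ ramify in $L/k$. For each ramified prime of $k$, choose an inertia group $I\subset\cG$. It maps injectively to $\Gamma$. By the theory of elementary divisors, it has a basis whose images are powers of distinct members of some basis of $\Gamma$. The group $I\cap\cG_n$ is then generated by the elements $g^m$, where $g$ runs through this basis of $I$ and $m$ is the order of $g$ in $\Gamma/\Gamma_n$.

List all these basis elements as $g_1,\dots,g_s$. Put $y_j=g_j-1\in\cY$, and let $D_j\neq1$ be the closed subgroup of $\Gamma$ generated by the image of $g_j$. In $\cY_n$ we have
\[
g_j^m-1=(1+g_j+\dots+g_j^{m-1})(g_j-1)=N_{j,n}y_j.
\]
The inertia groups of $L/k_n$ are the $\cG$-conjugates of the groups $I\cap\cG_n$, so their images generate $\sum_j\Lambda_nN_{j,n}y_j$. We obtain an exact sequence
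\[
0\to Cl(k_n)\otimes\Zp\to\cY(n)\to I(\Gamma/\Gamma_n)\to0.
\]
The last term is $\Zp$-free, so $e(Cl(k_n))=e(\cY(n))$. Now apply Proposition \ref{prop.norm} and Theorem \ref{thm.module}.
\end{proof}

\begin{cor}\label{cor.Greenberg}
The sequence $e(Cl(k_n))$ is a Greenberg polynomial for large $n$ if one of the following holds.

{\rm (1)} The maximal pseudo-null submodule of $\cX$ is finitely generated over $\Zp$.

{\rm (2)} Each prime that ramifies in $k_\infty/k$ is totally ramified, and the $p$-rank of $Cl(k_n)$ is less than $2p^n-3$ for some $n\geq1$.
\end{cor}

\begin{proof}
It suffices to show that $\delta(\cX)=1$. In case (1), there is no vertical associated prime, because $\Lambda/\p$ is pseudo-null and not finitely generated over $\Zp$.

In case (2), put $q=p^n$. We have $\cG=\cX\rtimes\Gamma$, with $\Gamma$ identified with an inertia group. Any nontrivial inertia group is generated by elements $x_1\gamma_1,x_2\gamma_2$ with $x_i\in\cX$, and its intersection with $\cG_n$ is generated by their $q$-th powers. The $\cX$-components of these powers are $(1+\gamma_i+\dots+\gamma_i^{q-1})x_i$, which lie in $(p,\m^{q-1})\cX$. Hence $Cl(k_n)$ surjects onto $\cX/(p,\m^{q-1})\cX$.

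Suppose that $\p$ is a vertical associated prime with $\delta(\p)>1$. The domain $\Lambda/\p$ has residue field $\F_p$, so it is not a discrete valuation ring. Since $\p$ lies in the support of $\cX$, some nonzero ideal $\mathfrak b$ of $\Lambda/\p$ is a quotient of $\cX$. For $j\geq1$, the ideal $\m^j\mathfrak b$ is not principal, since otherwise the maximal ideal would be invertible. Thus $\m^j\mathfrak b/\m^{j+1}\mathfrak b$ has dimension at least two, and
\[
\dim_{\F_p}\mathfrak b/\m^{q-1}\mathfrak b\geq1+2(q-2)=2q-3.
\]
This contradicts the bound on the $p$-rank.
\end{proof}

\subsection{Links, $K$-groups, and elliptic curves}
As in \cite{TU}, a $\Zp^{\,2}$-cover of a connected space $X$ is the system of $\Gamma/\Gamma_n$-covers $X_n\to X$ defined by a homomorphism $\pi_1(X)\to\Gamma$ with dense image. If $X$ is the exterior of a link in a closed 3-manifold $M$, the corresponding branched covers are denoted by $M_n$.

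\begin{theorem}\label{thm.other}
Each of the following sequences is given, for large $n$, by a formula of the form \eqref{eq.main} with periodic $\nu$.

{\rm (1)} $e(H_i(X_n;\Z))$, for any $i$ and any $\Zp^{\,2}$-cover of a finite connected CW complex.

{\rm (2)} $e(H_1(M_n;\Z))$, for any branched $\Zp^{\,2}$-cover of a link in a closed connected orientable 3-manifold.

{\rm (3)} $e(K_{2i-2}(\mathcal O_{k_n}))$, for $p$ odd, $i\geq2$, and any $\Zp^{\,2}$-extension $k_\infty/k$.

{\rm (4)} $e({\rm Sha}(E/k_n)[p^\infty]/{\rm div})$, for $p$ odd, any $\Zp^{\,2}$-extension $k_\infty/k$, and any elliptic curve $E/k$ with the following properties: it has good ordinary reduction $\overline E_v$ at each $v\mid p$, and $p$ divides none of $|E(k)_{\rm tors}|$, the numbers $|\overline E_v(\F_v)|$ for $v\mid p$, and the Tamagawa numbers. Here {\rm div} is the maximal divisible subgroup.
\end{theorem}

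\begin{proof}
(1) Let $(C_*,\partial)$ be the cellular complex of $X$ with local coefficients in $\Lambda$, and put $\cM=\coker\partial_{i+1}$. Then $H_i(X_n;\Zp)$ is a submodule of $\cM_n$ with $\Zp$-free quotient. Apply Theorem \ref{thm.module}.

(2) Let $\cY=\coker\partial_2$ for the link exterior. Let $y_j$ be the class of a lifted meridian path of the $j$-th component, and let $D_j$ be the closed subgroup generated by the image of this meridian. The meridians of $X_n$ are the translates of the cycles $N_{j,n}y_j$. Thus $H_1(M_n;\Zp)$ is a submodule of $\cY(n)$ with $\Zp$-free quotient, and Proposition \ref{prop.norm} applies.

(3) The $p$-part of this $K$-group is $H^2_{\text{\'et}}(\mathcal O_{k_n}[1/p],\Zp(i))$ by \cite[Theorem VI.8.2]{We}. The $p$-cohomological dimension is two, so these groups are the $\Gamma_n$-coinvariants of their inverse limit under corestriction. The limit is finitely generated by Nakayama's lemma.

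(4) We use Mazur's control argument \cite{Ma}. Since $E(k)[p]=0$ and $\Gamma$ is pro-$p$, we have $E(k_\infty)[p]=0$. Thus restriction identifies $H^1(k_n,E[p^\infty])$ with $H^1(k_\infty,E[p^\infty])^{\Gamma_n}$. The conditions on the reductions and on the Tamagawa numbers likewise persist in each $k_n$.

The local maps $H^1(k_{n,w},E)[p^\infty]\to H^1(k_{\infty,w},E)$ are injective. For $w\nmid p$, the extension is unramified, and the order of the kernel divides the Tamagawa number. For $w\mid p$, injectivity follows from local duality and the surjectivity of the norm for ordinary reduction without rational $p$-torsion on the reduced curve \cite{Ma,LR}. Hence ${\rm Sel}_{p^\infty}(E/k_n)$ is dual to $\cM_n$, where $\cM$ is the dual of ${\rm Sel}_{p^\infty}(E/k_\infty)$. This module is finitely generated by Nakayama's lemma, and the torsion of $\cM_n$ is dual to ${\rm Sha}(E/k_n)[p^\infty]/{\rm div}$.
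\end{proof}

Parts (1) and (2) need no assumption on Betti numbers, Alexander polynomials, or the decomposition of the link. Part (4) allows unbounded Mordell--Weil ranks.

\section{Examples}

\subsection{Prescribed periods}
The following family extends the example of Cuoco--Monsky recalled in Section 2.1.

\begin{example}\label{eg.period}
Let $m\geq1$, $D=p^m+1$, and $\cM=\Lambda/(p,T_1^D-T_2^D)$. Write $q=p^n=aD+b$ with $0\leq b<D$. Then
\[
\cM_n=\F_p[T_1,T_2]/(T_1^D-T_2^D,T_1^q,T_2^q).
\]
Modulo the first relation, a basis consists of the monomials $T_1^{i+sD}T_2^j$ with $0\leq i,j<D$ and $s\geq0$. Such a monomial survives the other two relations exactly when $i+sD<q$ and $j+sD<q$. Hence
\[
e(\cM_n)=aD^2+b^2=Dq-b(D-b).
\]
Let $r$ be the remainder of $n$ modulo $m$. Since $p^m\equiv-1\bmod D$, we have $b\equiv\pm p^r\bmod D$, and so
\[
e(\cM_n)=Dp^n-p^r(D-p^r).
\]
As $p^{m-1}<D/2$, the last term takes $m$ distinct values. The period is exactly $m$.
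\end{example}

\begin{example}
With the same $D$, let $\cM'$ be the quotient of $\Lambda^2$ by the vector $(p,T_1^D-T_2^D)$. It is torsion-free of rank one. By transposition, $e(\cM'_n)=e(\cM_n)$. So the second condition in the definition of a singular prime cannot be dropped.
\end{example}

These examples show that Theorem \ref{thm.module} cannot be improved for modules. We do not discuss here which modules arise from number fields, and we make no claim for $d\geq3$.

\subsection{Division fields of CM elliptic curves}

\begin{example}
Let $E$ be an elliptic curve over a number field $k$, with complex multiplication by an order $\mathcal O$ defined over $k$. The Galois group of $k(E[p^\infty])/k$ is open in $(\mathcal O\otimes\Zp)^\times$. For large $n_0$, the fields $k(E[p^{n_0+n}])$ are therefore the layers of a $\Zp^{\,2}$-extension. By Theorem \ref{thm.class}, the $p$-exponent of the class number of $k(E[p^n])$ is given by a formula of the form \eqref{eq.main} for large $n$, whether $p$ is split, inert, or ramified in the CM field.
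\end{example}

\begin{thebibliography}{99}
\bibitem{CM} A.~A. Cuoco and P. Monsky, \emph{Class numbers in $\Z_p^d$-extensions}, Math. Ann. \textbf{255} (1981), 235--258.
\bibitem{DV} S. DuBose and D. Valli\`eres, \emph{On $\Z_\ell^d$-towers of graphs}, Algebr. Comb. \textbf{6} (2023), 1331--1346.
\bibitem{Gr} R. Greenberg, \emph{The Iwasawa invariants of $\Gamma$-extensions of a fixed number field}, Amer. J. Math. \textbf{95} (1973), 204--214.
\bibitem{Iw} K. Iwasawa, \emph{On $\Gamma$-extensions of algebraic number fields}, Bull. Amer. Math. Soc. \textbf{65} (1959), 183--226.
\bibitem{Ja} U. Jannsen, \emph{Iwasawa modules up to isomorphism}, Adv. Stud. Pure Math. \textbf{17} (1989), 171--207.
\bibitem{Ka1} T. Kataoka, \emph{An Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs}, arXiv:2606.03579.
\bibitem{Ka2} T. Kataoka, \emph{Construction of Galois modules describing ideal class groups and applications to Iwasawa theory}, arXiv:2610.29071.
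\bibitem{Kl} S. Kleine, \emph{Generalised Iwasawa invariants and the growth of class numbers}, Forum Math. \textbf{33} (2021), 109--127.
\bibitem{KM} S. Kleine and K. M\"uller, \emph{On the growth of the Jacobians in $\Z_p^l$-voltage covers of graphs}, Algebr. Comb. \textbf{7} (2024).
\bibitem{LR} J. Lubin and M. Rosen, \emph{The norm map for ordinary abelian varieties}, J. Algebra \textbf{52} (1978), 236--240.
\bibitem{Ma} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.
\bibitem{Mo81} P. Monsky, \emph{On $p$-adic power series}, Math. Ann. \textbf{255} (1981), 217--227.
\bibitem{Mo83} P. Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.
\bibitem{Mo83b} P. Monsky, \emph{$p$-ranks of class groups in $\Z_p^d$-extensions}, Math. Ann. \textbf{263} (1983), 509--514.
\bibitem{Mo89} P. Monsky, \emph{Fine estimates for the growth of $e_n$ in $\Z_p^d$-extensions}, Adv. Stud. Pure Math. \textbf{17} (1989), 309--330.
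\bibitem{TU} S. Tateno and J. Ueki, \emph{The Iwasawa invariants of $\Z_p^{\,d}$-covers of links}, arXiv preprint, 2024.
\bibitem{Wa} D. Wan, \emph{Class numbers and $p$-ranks in $\Z_p^d$-towers}, J. Number Theory \textbf{203} (2019), 139--154.
\bibitem{We} C.~A. Weibel, \emph{The $K$-book}, Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.
\end{thebibliography}

\end{document}
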